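\documentclass[reqno,10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{ej}[teo]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}

\title{Norm convergence of ergodic averages for two nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomial multiple ergodic averages of a nilpotent group still converge in $L^2$ after a factor $S^nh$ is inserted, provided that $S$ has zero entropy and generates a nilpotent group with the linear parts of the iterates. When there are no linear parts, $S$ need not satisfy any relation with the other transformations.
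\end{abstract}

\maketitle

\section{Introduction}

A polynomial sequence in a nilpotent group $G$ is a sequence $g(n)=T_1^{p_1(n)}\cdots T_l^{p_l(n)}$, with $T_i\in G$ and $p_i$ integer valued polynomials. We call $\ell\in G$ a \emph{slope} of $g$ if, for some integer $q\neq0$, the pair $(q,\ell)$ lies in the subgroup of $\Z\times G$ generated by
\begin{equation}\label{graph}
\left(n-m,\ g(n)g(m)^{-1}\right),\qquad n,m\in\Z.
\end{equation}
The slopes of $T^n$ are the powers $T^q$ with $q\ne0$. On the other hand, $T^{n^2}$ has the identity as a slope, since $(2,T^4)(1,T)^{-4}=(-2,1)$. We identify transformations with the operators they induce on functions. Our main result is the following.

\begin{teo}\label{main}
Let $G$ and $G'$ be nilpotent groups of measure preserving transformations of a probability space $(X,\mu)$. Let $g_1,\ldots,g_d$ be polynomial sequences in $G$, each having a slope that belongs to $G'$, and let $S_1,\ldots,S_r\in G'$ have zero entropy. Then the averages
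\begin{equation}\label{averages}
\frac1N\sum_{n=1}^N\ \prod_{k=1}^r S_k^nh_k\ \prod_{j=1}^d g_j(n)f_j
\end{equation}
converge in $L^2(X)$ for all $h_1,\ldots,h_r,f_1,\ldots,f_d\in L^\infty(X)$.
\end{teo}

Every $g$ has the slope $g(1)g(0)^{-1}$, so the case $G'=G$, $r=0$ is the convergence theorem of Walsh \cite[Theorem 1.1]{W}. In general the group generated by $G$ and $G'$ need not be nilpotent, or even amenable. For instance, Example \ref{composition} gives the following special case, in which nothing relates $S$ to $G$.

\begin{coro}\label{free}
Let $g_1,\ldots,g_d$ be polynomial sequences in a nilpotent group of measure preserving transformations of $X$, and let $p_1,\ldots,p_d$ be integer valued polynomials of degree at least two. Then, for every invertible measure preserving transformation $S$ of $X$ with zero entropy, the averages
$$\frac1N\sum_{n=1}^N S^nh\prod_{j=1}^d g_j(p_j(n))f_j$$
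converge in $L^2(X)$ for all $h,f_1,\ldots,f_d\in L^\infty(X)$.
\end{coro}

We shall see in Theorem \ref{sharp} that a family of polynomial sequences tolerates an arbitrary $S$ of zero entropy in this way exactly when each of its members has the identity as a slope. Walsh's theorem is an ingredient of our proof. We obtain neither quantitative bounds nor almost everywhere convergence.

\subsection{Historical background}

Walsh's theorem settled a conjecture of Bergelson and Leibman \cite{BL}. It followed the work of Host and Kra \cite{HK} on one transformation and of Tao \cite{Tao} on commuting ones, among many others. Since then it has been extended to amenable groups of parameters \cite{ZK} and to generalized polynomials \cite{Liu}. The linear commuting case has been made quantitative \cite{DST,DDRST}, and the limit has been identified for some averages in groups of step two \cite{KKS}. In all these results the transformations lie in a single nilpotent group. Some restriction is needed, because convergence fails in solvable groups of exponential growth \cite{BL2}.

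\medskip
The closest antecedent of Theorem \ref{main} is due to Frantzikinakis and Host \cite{FH}. They proved that
$$\frac1N\sum_{n=1}^N S^nh\cdot T^{p(n)}f$$
converges for arbitrary $S$ and $T$, if $S$ has zero entropy and $\deg p\geq2$. Averages involving several powers of the two transformations were considered by Xiao \cite{X}. None of the hypotheses in \cite{FH} can simply be dropped. Convergence may fail if $S$ has positive entropy \cite{FLW}, if $p$ is linear \cite{A}, or if both iterates are nonlinear \cite{HSY}.

\medskip
The method of \cite{FH} depends on knowing that nilfactors are characteristic for polynomial averages of $T$. This is also known for commuting transformations along pairwise independent polynomials \cite{FK}, and for groups of step two along polynomials of distinct degrees \cite{KKS}. It is false for general averages of Walsh's type. As far as we know, Corollary \ref{free} is new even for $S^nh\cdot T_1^{n^2}f_1\cdot T_2^{n^2}f_2$ with $T_1$ and $T_2$ commuting.

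\subsection{Overview of the proof}

Following \cite{FH}, we regard $U(n)=\prod_jg_j(n)f_j$ as a stationary process. We split it into a part measurable with respect to its tail and a sum of martingale differences. The second part cannot correlate with transformations of zero entropy. Our main task is to show that the first part is approximated by linear combinations of sequences
\begin{equation}\label{model}
n\longmapsto\lim_{C\to\infty}\frac1C\sum_{c=1}^C\prod_i\ell_i(c)\phi_i(n+m_ic),
\end{equation}
where $m_i\geq1$ and the $\ell_i$ are polynomial sequences in $G\cap G'$. In such a sequence a change in $n$ can be traded for a change in $c$. This eliminates $G$ from the problem, and leaves a linear average for a nilpotent group built from $G'$.

\medskip
The representation \eqref{model} comes from Proposition \ref{determinism}, which gives an algebraic condition under which a limit of multiple averages is a function of its own translates. We prove it in \S\ref{translates} by descending induction on the rank of the subgroups that have invariant functions. The argument borrows from the relative structure theory of Furstenberg and Katznelson \cite{FuK} and Leibman \cite{L1}. Each step uses a form of Bergelson's PET induction \cite{B} for families of subgroups, given in \S\ref{elimination}.

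\medskip
In \S\ref{tail} we apply the proposition twice. Both times we work in auxiliary systems where the exponents are multiplied by a generic integer, as in the theory of strongly stationary processes \cite{F}. These systems are constructed in \S\ref{sequences}. Two complements appear in \S\ref{further}, and the appendix computes some slopes.

\section{Polynomial maps and spaces of sequences}\label{sequences}

All functions are real valued. We write $[N]=\{1,\ldots,N\}$ and denote by $\E_{n\in A}$ the average over a finite set $A$. Until \S\ref{proof}, the letters $G$ and $\Gamma$ denote finitely generated torsion-free nilpotent groups. A $G$-system is a standard probability space with a measure preserving action of $G$, which need not be faithful. Factors are identified with invariant $\sigma$-algebras.

\medskip
We embed $G$ in its rational Mal'cev completion $\exp\fg$. If $K$ is a subgroup, $\log K$ spans a Lie subalgebra $\fk$, whose dimension is the \emph{rank} of $K$. The group $K$ has finite index in its \emph{isolator} $G\cap\exp\fk$, and is called \emph{isolated} if it equals its isolator. A function is \emph{$K$-periodic} if its $K$-orbit is finite.

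\medskip
A map $g:\Z^k\to G$ is \emph{polynomial} if $\log g$ is a polynomial. These maps form a group $P_k$, and they are precisely the products of powers with integer valued polynomial exponents (see \cite{L2}). If $g$ takes values in $K$ and $g(0)=1$, then any subgroup of finite index in $K$ contains $g(q\Z^k)$ for some $q\geq1$. We write $\langle g\rangle$ for the group generated by the elements $g(n)g(m)^{-1}$. Its Lie algebra is generated by the coefficients of the polynomial $\log(g(n)g(0)^{-1})$.

\begin{teo}[{\cite[Theorem 5.1]{W}, \cite{ZK}}]\label{walsh}
Let $X$ be a probability space with a measure preserving action of $G$. If $g_1,\ldots,g_d\in P_k$ and $f_1,\ldots,f_d\in L^\infty(X)$, then $\E_{n\in\Phi_N}\prod_jg_j(n)f_j$ converges in $L^2(X)$ for every F{\o}lner sequence $(\Phi_N)$ in $\Z^k$.
\end{teo}

By interlacing F{\o}lner sequences one sees that the limit does not depend on the sequence. We denote it by $\lim\E_n\prod_jg_j(n)f_j$. It follows that convergence along cubes is uniform over their translates. It also follows that the limit may be computed by averaging the variables successively, in any order.

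\medskip
Given a $G$-system $X$, let $A_k$ be the algebra of maps $\Z^k\to L^\infty(X)$ generated by the maps $n\mapsto p(n)f$ with $p\in P_k$ and $f\in L^\infty(X)$. The functional
$$\Phi\longmapsto\lim\E_n\int\Phi(n)\,d\mu$$
defines a coupling of countably many copies of $X$, indexed by $P_k$. We call this probability space $X^{(k)}$. Elements of $A_k$ define bounded functions on $X^{(k)}$, and these are dense in $L^p$ for every $p<\infty$. The constant maps give a copy of $X$.

\medskip
The group $P_k$ acts on $A_k$ by $(p\Phi)(n)=p(n)\Phi(n)$. The group of \emph{triangular substitutions}
$$n_i\longmapsto n_i+Q_i(n_1,\ldots,n_{i-1}),\qquad 1\le i\le k,$$
with $Q_i$ integer valued polynomials, acts on $A_k$ as well. Both actions preserve the functional. For a substitution, this is seen by averaging over boxes whose side lengths increase rapidly with $i$. Hence the semidirect product $\mathcal G_k$ of these two groups acts on $X^{(k)}$ and preserves its measure.

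\begin{lema}\label{nilpotent}
Every finitely generated subgroup of $\mathcal G_k$ is torsion-free and nilpotent. A subset of $P_k$ whose logarithms have bounded degree generates a finitely generated group.
\end{lema}

\begin{proof}
Consider the Lie algebra of formal operators $\xi+V$, where $\xi\in\fg[n_1,\ldots,n_k]$, $V$ is a polynomial vector field, and $[V,\xi]=V\xi$. Give the variables positive integer weights, increasing so fast that in each of the finitely many substitutions involved $Q_i$ has smaller weighted degree than $n_i$. Let $D$ exceed the weighted degrees of the logarithms of the polynomial maps involved.

For $v$ in the $i$th term of the lower central series of $\fg$, give $n^\alpha v$ the order $Di-\operatorname{wt}(n^\alpha)$. Give $n^\alpha\partial_i$ the order $\operatorname{wt}(n_i)-\operatorname{wt}(n^\alpha)$. Orders add under brackets and are bounded above. So the monomials of positive order span a finite dimensional nilpotent Lie algebra, and its exponential contains the given elements. This proves the first claim.

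The same argument shows that the group in the second claim consists of maps of bounded degree. Evaluation at finitely many points therefore embeds it in a power of $G$.
\end{proof}

\section{Eliminating invariant functions}\label{elimination}

The next lemma will be used in two ways, once with $\Sigma=\Gamma$ and once with $K_0$ trivial.

\begin{lema}\label{pet}
Let $Y$ be a factor of a $\Gamma$-system $X$, let $K_0$ be an isolated subgroup, and let $\Sigma\subseteq\Gamma$ be a conjugation invariant set containing $K_0\setminus\{1\}$. Let $A$ be an algebra of bounded $K_0$-periodic functions that is stable under $\E(\cdot|Y)$, and put $A^0=\{f\in A:\E(f|Y)=0\}$. Assume that whenever $f\in A^0$ and $t\in\Sigma\setminus K_0$ normalizes $K_0$, there is $q\ge1$ such that $t^{qh}f\in A$ for all $h$ and
\begin{equation}\label{wm}
\lim_{H\to\infty}\E_{h\in[H]}\left\|\E(f\cdot t^{qh}f|Y)\right\|_2=0.
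\end{equation}
Then $\int f\psi\phi_1\cdots\phi_d=0$ for all $f\in A^0$, all $\psi\in L^\infty(Y)$, and all bounded $\phi_1,\ldots,\phi_d$ each of which is fixed by some element of $\Sigma\setminus K_0$.
\end{lema}

\begin{proof}
Let $\cK$ be a finite set of isolated subgroups which contains $K_0$ and whose other members all meet $\Sigma\setminus K_0$. We show, more generally, that
\begin{equation}\label{vanish}
\int f\psi\prod_{K\in\cK\setminus\{K_0\}}\phi_K=0
\end{equation}
whenever each $\phi_K$ is bounded and $K$-periodic. This is clear if $\cK=\{K_0\}$. For other families we use induction on a weight, defined as follows.

\medskip
Let $\fg_1\supseteq\cdots\supseteq\fg_{s+1}=0$ be the lower central series of the Lie algebra of $\Gamma$. Write $K\sim_iK'$ if $\fk+\fg_i=\fk'+\fg_i$. Thus $\sim_1$ always holds, and $\sim_{s+1}$ is equality for isolated subgroups. For $K\in\cK$, let $b_i(K)$ be the number of $\sim_{i+1}$ classes of $\cK$ inside the $\sim_i$ class of $K$.

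Let $i_0$ be the largest index for which all members of $\cK$ are $\sim_{i_0}$ equivalent, and call $K$ \emph{eligible} if $K\not\sim_{i_0+1}K_0$. The weight of $\cK$ is the lexicographically least vector $(b_1(K),\ldots,b_s(K))$ with $K$ eligible. Fix an eligible $K$ attaining it and an element $t\in(K\cap\Sigma)\setminus K_0$. Choose $q$ with $t^q\phi_K=\phi_K$. If $t$ normalizes $K_0$, we also take $q$ to be a multiple of the integer in the hypothesis. Put
$$K'_h=t^{qh}K't^{-qh},\qquad \cK_h=\{K',K'_h:K'\in\cK\setminus\{K\}\}.$$

We claim that $\cK_h$ is either $\{K_0\}$ or has smaller weight than $\cK$. If $K'\sim_jK$, then $\log t\in\fk'+\fg_j$. So $\operatorname{ad}(\log t)$ preserves $\fk'+\fg_{j+1}$, and $K'_h\sim_{j+1}K'$. If $K'\not\sim_jK$, then $K'_h\not\sim_jK$, since $t$ normalizes $K$. Hence, for every $j$, no new $\sim_{j+1}$ class appears inside the $\sim_j$ class of $K$.

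Now let $i\geq i_0$ be the last index with $b_i(K)>1$. Then $K$ is alone in its $\sim_{i+1}$ class, and that class is absent from $\cK_h$. So every $K''\in\cK_h$ with $K''\sim_iK$ has a lexicographically smaller vector than $K$ had. If $i>i_0$, such a $K''$ exists and is eligible in $\cK_h$. If $i=i_0$, all members of $\cK_h$ are of this kind. The claim follows.

\medskip
Next, for all but finitely many $h$, every member of $\cK_h$ other than $K_0$ meets $\Sigma\setminus K_0$. Indeed, for $z\in\Gamma$ the map $h\mapsto\log(t^hzt^{-h})$ is polynomial. If it lies outside $\fk_0$ for one $h$, it does so for all but finitely many. For $K'\neq K_0$ apply this to some $z\in(K'\cap\Sigma)\setminus K_0$. If $t$ does not normalize $K_0$, apply it also to some $z\in K_0$ with $tzt^{-1}\notin K_0$.

\medskip
Write the integrand of \eqref{vanish} as $R\phi_K$. By the mean ergodic theorem,
$$\Big|\int R\phi_K\Big|^2\le\|\phi_K\|_2^2\lim_{H\to\infty}\E_{h\in[H]}\int R\cdot t^{qh}R.$$
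Suppose first that $t$ does not normalize $K_0$. For all but finitely many $h$, the last integral has the form \eqref{vanish} for the family $\cK_h$, with $t^{qh}f$ among the periodic factors. It therefore vanishes.

If $t$ normalizes $K_0$, then $f\cdot t^{qh}f\in A$. We subtract its conditional expectation and apply the induction hypothesis to the difference. This bounds the integral by a constant times $\|\E(f\cdot t^{qh}f|Y)\|_2$, and \eqref{wm} completes the proof.
\end{proof}

Let $X$ be a $G$-system and $L$ an isolated subgroup. Let $W_L(X)$ be the linear span of the constants and of all limits
$$\lim\E_n\prod_{j=1}^dg_j(n)f_j,\qquad\text{with }\langle g_j\rangle\not\subseteq L\text{ for every }j.$$
Any number of variables is allowed, so $W_L(X)$ is an algebra. It contains every bounded function $\phi$ fixed by an element $t\notin L$, since $\phi=\lim\E_nt^n\phi$. We denote by $\cW_L(X)$ the $\sigma$-algebra it generates. Then $W_L(X)$ is dense in $L^2(\cW_L(X))$, and $t\,\cW_L(X)=\cW_{tLt^{-1}}(X)$ for $t\in G$.

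\begin{coro}\label{orthogonal}
Let $Y$ be a factor of a $G$-system $X$ and let $L$ be an isolated subgroup. Suppose that every bounded function on $X\times_YX$ which is fixed by a subgroup of larger rank than $L$ is $Y$-measurable. If $f$ is bounded and $L$-periodic and $\E(f|Y)=0$, then $f$ is orthogonal to $L^2(Y\vee\cW_L(X))$.
\end{coro}

\begin{proof}
Let $g_1,\ldots,g_d\in P_k$ satisfy $\langle g_j\rangle\not\subseteq L$, and let $\psi\in L^\infty(Y)$. We must show that $f\psi\prod_jg_jf_j$ has integral zero on $X^{(k)}$.

Let $\Gamma\le\mathcal G_k$ be generated by the constants $G$, the maps $g_j$ and the translations of $\Z^k$. Let $K_0$ consist of the elements $p\theta\in\Gamma$ with $\theta$ a translation and $p$ taking values in $L$. It is the intersection of $\Gamma$ with the corresponding rational group, so it is isolated. The function $g_jf_j$ is fixed by $g_j\theta g_j^{-1}$ for every translation $\theta$. One of these elements lies outside $K_0$, because $\langle g_j\rangle\not\subseteq L$.

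We apply Lemma \ref{pet} to the factor $Y^{(k)}$ of $X^{(k)}$, with $\Sigma=\Gamma$ and $A$ the algebra of bounded $L$-periodic functions on $X$. On $A$ we have $\E(\cdot|Y^{(k)})=\E(\cdot|Y)$. Members of $A$ are $K_0$-periodic, because $K_0$ is finitely generated and polynomial maps into a finite quotient of $L$ are periodic. It remains to check the hypothesis involving \eqref{wm}.

\medskip
Let $f\in A^0$, and let $t=p\theta\notin K_0$ normalize $K_0$. Then $p\theta'p^{-1}\in K_0$ for every translation $\theta'$, so $p(n)p(m)^{-1}\in L$ for all $n,m$. It follows that $c=p(0)$ normalizes $K_0$ and that $t\in cK_0$. In particular $c$ normalizes $L=G\cap K_0$, and $c\notin L$.

The sequence $c^{-h}t^h$ is polynomial and takes values in $K_0$. So for some $q$ we have $t^{qh}f=c^{qh}f\in A$ for all $h$. Choose a characteristic subgroup $L'$ of finite index in $L$ that fixes $f$. On $X\times_YX$, the function
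$$\kappa=\lim\E_h\,c^{qh}(f\otimes f)$$
is fixed by $L'$ and by $c^q$, which generate a group of larger rank than $L$. Thus $\kappa=\E(\kappa|Y)=0$. Finally, $\lim\E_h\|\E(f\cdot c^{qh}f|Y)\|_2^2=\int(f\otimes f)\kappa=0$.
\end{proof}

\section{Functions determined by their translates}\label{translates}

In the following proposition the subgroup $B$ is not assumed to be normal. This is essential for our applications.

\begin{prop}\label{determinism}
Let $X$ be a $\Gamma$-system, $B$ a subgroup of $\Gamma$ and $\deg:B\to\Z$ a homomorphism. Put $\Sigma=\{t\in B:\deg t\ne0\}$. Suppose that $F\in L^\infty(X)$ is $\cW_L(X)$-measurable for every isolated subgroup $L$ disjoint from $\Sigma$. Then $F$ is measurable with respect to the $\sigma$-algebra generated by the functions $wF$ with $w\in B$ and $\deg w>0$.
\end{prop}

\begin{proof}
For any $\Gamma$-system $X$, let $\cW(X)$ be the intersection of the $\cW_L(X)$ over all isolated $L$ disjoint from $\Sigma$. It is $B$-invariant. Call $(\cA,\cB)$ a \emph{mixing pair} in $X$ if $\cB\subseteq\cA\subseteq\cW(X)$ are $B$-invariant $\sigma$-algebras and
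\begin{equation}\label{pair}
\lim_{H\to\infty}\E_{h\in[H]}\left\|\E(f\cdot t^hf'|\cB)-\E(f|\cB)\,t^h\E(f'|\cB)\right\|_2=0
\end{equation}
for all $t\in\Sigma$ and $f,f'\in L^\infty(\cA)$. We will show that every mixing pair has $\cA=\cB$.

\medskip
To see that this suffices, let $\cA_M$ be generated by the $wF$ with $\deg w\geq M$, and put $\cA=\bigvee_{M\in\Z}\cA_M$ and $\cB=\bigcap_M\cA_M$. If $\E(f|\cB)=0$, $f'\in L^\infty(\cA_M)$ and $\deg t>0$, then
$$\|\E(f\cdot t^hf'|\cB)\|_2\le\|f'\|_\infty\|\E(f|\cA_{M+h})\|_2\longrightarrow0$$
by reverse martingale convergence. By density, and by exchanging $f$ and $f'$ when $\deg t<0$, we see that $(\cA,\cB)$ is a mixing pair. The equality $\cA=\cB$ then makes $F$ measurable with respect to $\cA_1$.

\medskip
Given a mixing pair, write $A^0$ for the set of $f\in L^\infty(\cA)$ with $\E(f|\cB)=0$. Let $Y_m(X)$ be the $\Gamma$-factor generated by all functions fixed by a subgroup of rank at least $m$. We prove the following statement by descending induction on $m$:
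\begin{equation}\label{rank}
A^0\perp L^2(Y_m(X))\quad\text{for every $\Gamma$-system $X$ and every mixing pair in $X$.}
\end{equation}
It is trivial when $m$ exceeds the rank of $\Gamma$, and for $m=0$ it says that $\cA=\cB$. Assume it for $m+1$, and fix a mixing pair in $X$. By Zorn's lemma there is a maximal $\Gamma$-factor $Y$ with $A^0\perp L^2(Y)$. Since $A^0$ is stable under multiplication by $L^\infty(\cB)$, we have
\begin{equation}\label{indep}
\E(f|\cB\vee Y)=\E(f|\cB)\qquad\text{for all }f\in L^\infty(\cA).
\end{equation}

\medskip
\noindent\emph{Step 1: every bounded function on $X^2=X\times_YX$ fixed by a subgroup of rank greater than $m$ is $Y$-measurable.}

By \eqref{indep}, on $X^2$ we have $\E(f\otimes f'|\cB\otimes\cB)=\E(f|\cB)\otimes\E(f'|\cB)$ for $f,f'\in L^\infty(\cA)$. So \eqref{pair} passes to tensor products. Both copies of $\cW(X)$ lie in $\cW(X^2)$, and hence $(\cA\otimes\cA,\cB\otimes\cB)$ is a mixing pair in $X^2$. The induction hypothesis gives
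\begin{equation}\label{square}
f\otimes f\perp L^2(Y_{m+1}(X^2))\qquad\text{for all }f\in A^0.
\end{equation}

Let $(\mu_y)$ be the disintegration of $\mu$ over $Y$. Let $Y'$ be the $\Gamma$-factor generated by $Y$ and the functions
$$\kappa*\phi(x)=\int\kappa(x,z)\phi(z)\,d\mu_y(z).$$
Here $y$ is the image of $x$, $\phi\in L^\infty(X)$, and $\kappa\in L^\infty(X^2)$ is fixed by a subgroup of rank greater than $m$. Take such functions $\kappa_i$ and $\phi_i$, with $|\phi_i|\le1$. Take also $f\in A^0$ and $\psi\in L^\infty(Y)$ with $|\psi|\le1$. The Cauchy--Schwarz inequality in $y$ and the variables $z_i$ gives
$$\Big|\int_X f\psi\prod_i\kappa_i*\phi_i\Big|^2\le\int_{X^2}(f\otimes f)\prod_i\tilde\kappa_i,\qquad \tilde\kappa_i(x,x')=\int\kappa_i(x,z)\kappa_i(x',z)\,d\mu_y(z).$$
Each $\tilde\kappa_i$ is fixed by the same subgroup as $\kappa_i$, so the right-hand side vanishes by \eqref{square}. Thus $A^0\perp L^2(Y')$, and $Y'=Y$ by maximality.

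It follows that each $\kappa$ as above is orthogonal to $\phi'\otimes\phi$ whenever $\E(\phi'|Y)=0$. The same holds for its transpose, so $\kappa$ is $Y$-measurable.

\medskip
\noindent\emph{Step 2: proof of \eqref{rank}.}

Let $f\in A^0$. We must show that $f$ is orthogonal to every finite product $\prod_L\phi_L$, where the $L$ are distinct isolated subgroups of rank at least $m$ and $\phi_L$ is bounded and $L$-periodic. By Step 1, the factors of rank greater than $m$ are $Y$-measurable. Splitting off $\E(\phi_L|Y)$ from each remaining factor, we are reduced to proving
\begin{equation}\label{last}
\int f\psi\prod_{L\in\mathcal L}\phi_L=0,
\end{equation}
where $\psi\in L^\infty(Y)$, every $L\in\mathcal L$ has rank $m$, and $\E(\phi_L|Y)=0$.

Suppose that some $L\in\mathcal L$ is disjoint from $\Sigma$. Then $f$ is $\cW_L(X)$-measurable. So is $\phi_{L'}$ for every other $L'\in\mathcal L$, since $L'\not\subseteq L$. By Step 1 we may apply Corollary \ref{orthogonal} to $\phi_L$, and this gives \eqref{last}.

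Otherwise every $\phi_L$ is fixed by an element of $\Sigma$. We then apply Lemma \ref{pet} to the group $B$, with $K_0=\{1\}$, the factor $\cB\vee Y$ and the algebra $L^\infty(\cA)$. Its hypothesis holds by \eqref{pair} and \eqref{indep}, and its conclusion is \eqref{last}.
\end{proof}

\section{The tail of a polynomial process}\label{tail}

Let $X$ be a $G$-system and let $G_0$ be a subgroup of $G$ with Lie algebra $\fg_0$. Let $g_1,\ldots,g_d\in P_1$ each have a slope in $G_0$, and let $|f_j|\le1$. The space $Z=X^{(1)}$ is a $(\Z\times G)$-system, where $\Z$ acts through the shift $(\tau\Phi)(n)=\Phi(n+1)$ and $G$ acts by constants. Define $U\in A_1$ by
$$U(n)=\prod_{j=1}^dg_j(n)f_j.$$
Let $\cU_M$ be the $\sigma$-algebra on $Z$ generated by the functions $\tau^mU$ with $m\geq M$, and put $F=\E(U|\bigcap_M\cU_M)$.

\subsection{A representation of the tail}

\begin{prop}\label{representation}
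The function $F$ lies in the closed linear span in $L^2(Z)$ of the limits
\begin{equation}\label{limits}
\lim\E_c\prod_i\ell_i(c)\,\tau^{m_ic}\phi_i,
\end{equation}
where the product is finite, $m_i\geq1$, $\phi_i\in A_1$, and $\ell_i$ is a polynomial sequence in $G_0$.
\end{prop}

\begin{proof}
\emph{Step 1: $F$ lies in the closed span of limits $\lim\E_n\prod_iw_i(n)\phi_i$, where $\phi_i\in L^\infty(Z)$, the maps $w_i:\Z^2\to\Z\times G$ are polynomial, and each $\langle w_i\rangle$ contains an element of $(\Z\setminus\{0\})\times G_0$.}

We work in $X^{(3)}$, with variables $(a,b,n)$ in this order, and identify $Z$ with the part that depends only on $n$. Let $\omega_j=g_j'g_j^{-1}\in\fg[n]$ be the logarithmic derivative of $g_j$, and let $D$ bound the degrees of these polynomials. Define
\begin{align*}
\Theta&=\langle\,n\mapsto n+a^\epsilon b^e:\ \epsilon\in\{0,1\},\ 0\le e\le D\,\rangle,\\
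\Theta_0&=\langle\,b\mapsto b+a^\epsilon:\ \epsilon\in\{0,1\}\,\rangle.
\end{align*}
Let $\Gamma\le\mathcal G_3$ be generated by $\Theta$, $\Theta_0$ and the maps $g_j(n)$. Put $u=n-b$ and $\partial=\partial_n+\partial_b$, so that $\partial u=\partial a=0$. Let $B$ be the group of elements of $\Gamma$ of the form
\begin{equation}\label{B}
w=p(a,u)\exp(ma\partial),\qquad m\in\Z,\quad \log p(a,0)\in\fg_0\text{ for all }a.
\end{equation}
The two factors commute, and $\deg w=m$ defines a homomorphism on $B$.

\medskip
We verify the hypothesis of Proposition \ref{determinism}. Let $L$ be an isolated subgroup of $\Gamma$, with Lie algebra $\fl$, such that $F$ is not $\cW_L(X^{(3)})$-measurable. We must find an element of $L\cap B$ of nonzero degree.

Since $\Theta_0$ fixes $F$, we have $\Theta_0\subseteq L$. The function $g_j(n+m)f_j$ is fixed by the group $g_j(n+m)\,\Theta\,g_j(n+m)^{-1}$. If $L$ contained only finitely many of the groups in this list, counted by their indices $(j,m)$, then $\tau^mU$ would belong to $W_L(X^{(3)})$ for all large $m$. This would make $F$ measurable with respect to $\cW_L(X^{(3)})$. Hence for some $j$, writing $\omega=\omega_j$, we have
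$$a^\epsilon b^e\big(\partial_n-\omega(n+m)\big)\in\fl\qquad(\epsilon\in\{0,1\},\ 0\le e\le D)$$
for infinitely many $m$. Comparing coefficients of powers of $m$ shows that $\fl$ contains $a^\epsilon b^e(\partial_n-\omega(n))$, and also $a^\epsilon b^e\omega^{(i)}(n)$ for every $i\geq1$. It contains $a^\epsilon\partial_b$ as well. Taylor's formula
$$\omega(u+t)=\omega(n)+\sum_{i=1}^D\frac{(t-b)^i}{i!}\,\omega^{(i)}(n)$$
now gives
$$a^\epsilon\big(\omega(u+t)-\partial\big)\in\fl\qquad(\epsilon\in\{0,1\},\ t\in\Q).$$
Let $\mathfrak m$ be the subalgebra of $\Q\partial\oplus\fg[u]$ generated by the elements $\omega(u+t)-\partial$. Placing the factor $a$ on one entry of each iterated bracket, we obtain $a\mathfrak m\subseteq\fl$.

Now we use the slope. Let $\mathfrak d$ be the subalgebra of $\Q\oplus\fg$ generated by the pairs $(1,\omega(t))$. The curve $t\mapsto(t-m,g_j(t)g_j(m)^{-1})$ passes through the identity and has logarithmic derivative in $\mathfrak d$. So it stays in $\exp\mathfrak d$, and therefore $\mathfrak d$ contains a pair $(1,\lambda_0)$ with $\lambda_0\in\fg_0$.

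The homomorphism $\xi(u)-s\partial\mapsto(s,\xi(0))$ maps $\mathfrak m$ onto $\mathfrak d$. So $\mathfrak m$ contains an element $\lambda(u)-\partial$ with $\lambda(0)=\lambda_0$. A positive power of $\exp(a\lambda(u)-a\partial)$ then lies in $L\cap B$ and has nonzero degree, as required.

\medskip
By Proposition \ref{determinism}, $F$ lies in the closed span of products $\prod_iw_i\phi_i$, where $\phi_i\in L^\infty(Z)$ and $w_i=p_i(a,u)\exp(m_ia\partial)$ is as in \eqref{B}, with $m_i\geq1$. We project onto $Z$, using the identity
$$\E\Big(\prod_iw_i\phi_i\,\Big|\,Z\Big)=\lim\E_{(a,u)}\prod_ip_i(a,u)\,\tau^{m_ia}\phi_i.$$
For $\phi_i\in A_1$, it follows by testing against $A_1$, passing to the variables $(a,u,n)$ and averaging first in $n$. The general case follows by density.

Finally, the group attached to the map $(a,u)\mapsto(m_ia,p_i(a,u))$ contains $(m_i,p_i(1,0)p_i(0,0)^{-1})$. A positive power of this element lies in $\Z\times G_0$. This completes Step 1.

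\medskip
\noindent\emph{Step 2: each limit $F_1=\lim\E_n\prod_iw_i(n)\phi_i$ from Step 1 lies in the closed span of the limits \eqref{limits}.}

Absorbing a constant into $\phi_i$, we may assume that $w_i(0)=1$. Choose $\gamma_i\in\langle w_i\rangle$ in $(\Z\setminus\{0\})\times G_0$. We now apply the construction of \S\ref{sequences} to the $(\Z\times G)$-system $Z$, and call $c$ the variable of $Z^{(1)}$. For $n,n'\in\Z^2$, let $\tilde w_i(n,n')$ be the polynomial sequence $c\mapsto w_i(n+cn')$.

Let $B$ be generated by the sequences $c\mapsto\gamma_i^c$, and let $\Gamma$ be generated by $B$ and all the $\tilde w_i(n,n')$. By Lemma \ref{nilpotent}, $\Gamma$ is finitely generated, torsion-free and nilpotent, and each $\tilde w_i:\Z^4\to\Gamma$ is polynomial. Elements of $B$ have the form $c\mapsto(mc,\ell(c))$ with $\ell$ a polynomial sequence in $G_0$. We define their degree to be $m$.

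The averages defining $F_1$ converge uniformly over translates of cubes. Therefore
$$F_1=\lim\E_{(n,n')}\prod_i\tilde w_i(n,n')\phi_i\qquad\text{in }L^2(Z^{(1)}).$$
Write $\log w_i(n)=\sum_{\alpha\ne0}v_\alpha n^\alpha$. The coefficients of $\log\tilde w_i(n,n')$ include each $v_\alpha$ and a nonzero multiple of each $cv_\alpha$. So the Lie algebra of $\langle\tilde w_i\rangle$ contains $c$ times the Lie algebra of $\langle w_i\rangle$, and in particular it contains $c\log\gamma_i$. Any isolated subgroup containing $\langle\tilde w_i\rangle$ thus contains an element of $B$ of nonzero degree.

Hence $F_1$ satisfies the hypothesis of Proposition \ref{determinism}. It lies in the closed span of the functions $c\mapsto\prod_i\ell_i(c)\tau^{m_ic}\phi_i'$ on $Z^{(1)}$, with $m_i\geq1$ and $\phi_i'\in L^\infty(Z)$. Projecting onto $Z$ amounts to averaging in $c$. Approximating the $\phi_i'$ in $L^p$, for $p$ large, by elements of $A_1$ finishes the proof.
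\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

We may assume that both groups in the theorem are finitely generated and that all functions are bounded by one. After passing to a model of a separable factor, we may also assume that $X$ is standard.

Replace $G$ by a free nilpotent group that covers it, and lift the $g_j$. Let $G_0$ be the subgroup of elements whose action on $X$ belongs to $G'$. Each lifted sequence has a slope in $G_0$, so the preceding discussion applies. Write
$$s(n)=\prod_{k=1}^rS_k^nh_k.$$
The first lemma deals with the tail. It makes no use of entropy.

\begin{lema}\label{transport}
Let $\ell_i$ be polynomial sequences in $G'$, let $m_i\geq1$, and let $\phi_i:\Z\to L^\infty(X)$ be bounded. Suppose that the limit $v(n)$ in \eqref{model} exists in $L^2(X)$ for every $n$. Then $\E_{n\in[N]}s(n)v(n)$ converges in $L^2(X)$.
\end{lema}

\begin{proof}
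Put $q=\prod_im_i$. It suffices to prove convergence along each progression $qn+\rho$. Equip the algebra of all bounded maps $\Psi:\Z\to L^\infty(X)$ with the functional obtained as the limit of $\E_{c\in[C]}\int\Psi(c)\,d\mu$ along a nonprincipal ultrafilter. By the Gelfand representation this defines a probability space $\hat X$. Sequences with values in $G'$ act on $\hat X$ and preserve its measure, and so does the shift $\theta$ in the variable $c$. Set
$$R_i=\ell_i\,\theta^{q/m_i}\,\ell_i^{-1},\qquad\Psi_i(c)=\ell_i(c)\phi_i(\rho+m_ic).$$
Then $(R_i^n\Psi_i)(c)=\ell_i(c)\phi_i(qn+\rho+m_ic)$.

By Lemma \ref{nilpotent}, applied to a free nilpotent cover of $G'$, the $R_i$ and the constants $S_k$ generate a nilpotent group. By Theorem \ref{walsh}, the averages
\begin{equation}\label{linear}
\E_{n\in[N]}\prod_kS_k^{qn+\rho}h_k\prod_iR_i^n\Psi_i
\end{equation}
form a Cauchy sequence in $L^2(\hat X)$. Their means over $c$ are the functions $\E_{n\in[N]}s(qn+\rho)v(qn+\rho)$. Taking the mean does not increase the $L^2$ norm, so these form a Cauchy sequence in $L^2(X)$.
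\end{proof}

The second lemma disposes of what remains. The counting argument is of the kind used to deduce Sarnak's conjecture from Chowla's.

\begin{lema}\label{entropy}
For every $y\in A_1$,
$$\limsup_{N\to\infty}\big\|\E_{n\in[N]}s(n)y(n)\big\|_{L^1(X)}\le\|y-(U-F)\|_{L^2(Z)}.$$
\end{lema}

\begin{proof}
By uniform approximation we may assume that each $h_k$ takes finitely many values. The random word $(S_k^mh_k)_{m\in[M]}$ has Shannon entropy $o(M)$. By Markov's inequality, outside a set of measure $o(1)$ it belongs to a set of $e^{o(M)}$ words.

Each $S_k$ preserves $\mu$. Hence there are sets $\Omega_M\subseteq[-1,1]^M$ with $|\Omega_M|=e^{o(M)}$, and numbers $\delta_M\to0$, such that for every $n$ the word $(s(n+m))_{m\in[M]}$ lies in $\Omega_M$ outside a set of measure $\delta_M$. For a function $\Phi$ on $Z$ define the seminorm
$$\|\Phi\|_{(M)}=\int_Z\max_{\xi\in\Omega_M}\big|\E_{m\in[M]}\xi_m\tau^m\Phi\big|,$$
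which is at most $\|\Phi\|_{L^2(Z)}$.

Replace $n$ by $n+m$ and average over $m\in[M]$. This bounds the upper limit in the statement by
$$\limsup_{N\to\infty}\E_{n\in[N]}\int_X\max_{\xi\in\Omega_M}\big|\E_{m\in[M]}\xi_my(n+m)\big|\,d\mu+\delta_M\sup_n\|y(n)\|_\infty.$$
The first term equals $\|y\|_{(M)}$, because the integrand is a uniform limit of polynomials in $y(n+1),\ldots,y(n+M)$. It therefore suffices to show that $\|U-F\|_{(M)}\to0$ as $M\to\infty$.

\medskip
We have $U-F=\sum_{i\geq0}D_i$ in $L^2(Z)$, where $D_i=\E(U|\cU_i)-\E(U|\cU_{i+1})$. For fixed $i$, the functions $\tau^mD_i$ are reverse martingale differences bounded by $2$. Azuma's inequality and a union bound give
$$\|D_i\|_{(M)}=O\left(\sqrt{\log(2|\Omega_M|)/M}\right),$$
which tends to zero. Truncating the series completes the proof.
\end{proof}

We can now finish the proof of the theorem. Let $\varepsilon>0$. By Proposition \ref{representation} there is a finite linear combination $\Psi(n,c)$ of products $\prod_i\ell_i(c)\phi_i(n+m_ic)$ such that $v_C=\E_{c\in[C]}\Psi(\cdot,c)\in A_1$ satisfies
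$$\|v_C-F\|_{L^2(Z)}<\varepsilon$$
for all large $C$. By Theorem \ref{walsh}, the limit $v(n)=\lim_Cv_C(n)$ exists in $L^2(X)$ for each $n$. Moreover,
\begin{equation}\label{exchange}
\lim_{C\to\infty}\lim_{N\to\infty}\E_{n\in[N]}\|v_C(n)-v(n)\|_2^2=0.
\end{equation}
Indeed, when the square is expanded, each inner product becomes the average of $\int\Psi(n,c)\Psi(n,c')\,d\mu$ over $\Z^3$, computed in some order, and the order does not matter.

Apply Lemma \ref{entropy} to $y=U-v_C$, and let $C\to\infty$ using \eqref{exchange}. We obtain
\begin{equation}\label{approx}
\limsup_{N\to\infty}\big\|\E_{n\in[N]}s(n)(U(n)-v(n))\big\|_{L^1(X)}\le\varepsilon.
\end{equation}
By Lemma \ref{transport}, the averages of $s(n)v(n)$ converge. Since $\varepsilon$ was arbitrary, the averages \eqref{averages} are Cauchy in $L^1(X)$. They are uniformly bounded, so they converge in $L^2(X)$. \qed

\section{Further results}\label{further}

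When $S$ is allowed to be arbitrary, the condition on slopes is also necessary.

\begin{teo}\label{sharp}
For polynomial sequences $g_1,\ldots,g_d$ in a finitely generated nilpotent group $G$, the following are equivalent.
\begin{enumerate}
\item Each $g_j$ has the identity as a slope.
\item For every action of $G$ on a probability space, every transformation $S$ of that space with zero entropy, and all bounded $h,f_1,\ldots,f_d$, the averages $\E_{n\in[N]}S^nh\prod_jg_j(n)f_j$ converge in $L^2$.
\end{enumerate}
Here the action and $S$ are invertible and measure preserving.
\end{teo}

\begin{proof}
Theorem \ref{main} with $G'=\langle S\rangle$ shows that (1) implies (2).

Suppose the identity is not a slope of $g=g_j$. Then the group generated by \eqref{graph} is the graph of a homomorphism $\chi:\langle g\rangle\to\Z$, and $\chi(g(n)g(0)^{-1})=n$. By \cite{A}, there are transformations $S_0$ and $T$ of zero entropy on a space $X_0$, and a bounded $f$, such that $\E_{n\in[N]}\int S_0^nf\cdot T^nf$ diverges.

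Let $\langle g\rangle$ act on $X_0$ through $\gamma\mapsto T^{\chi(\gamma)}$, and coinduce this action to $G$. The resulting space is a countable power of $X_0$, one coordinate of which carries the original action of $\langle g\rangle$. Let $S$ act as $S_0$ on that coordinate and trivially on the others. Then (2) fails for $h=f$, $f_j=g(0)^{-1}f$, and $f_i=1$ for $i\neq j$.
\end{proof}

In the same situation we can say how the limit depends on $h$.

\begin{teo}
Let $g_1,\ldots,g_d$ be polynomial sequences in a nilpotent group of measure preserving transformations, each having the identity as a slope. Let $S$ have zero entropy. If all Host--Kra seminorms of $h$ with respect to $S$ vanish, then $\E_{n\in[N]}S^nh\prod_jg_j(n)f_j$ tends to zero in $L^2$. In particular, if $S$ is also weakly mixing, then for every bounded $h$
$$\lim_{N\to\infty}\E_{n\in[N]}S^nh\prod_jg_j(n)f_j=\int h\,d\mu\cdot\lim_{N\to\infty}\E_{n\in[N]}\prod_jg_j(n)f_j.$$
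\end{teo}

\begin{proof}
In \S\ref{proof} we may take $G_0$ to be the kernel of the action. The transformations $R_i$ in \eqref{linear} are then powers of $\theta$, so they commute with $S$ and fix $h$.

By Host's inequality for commuting transformations \cite{H}, the norm of the limit of \eqref{linear} is at most a constant times the box seminorm of $S^\rho h$ in the directions $S^q,S^qR_1^{-1},S^qR_2^{-1},\ldots$. Here this is a Host--Kra seminorm of $h$ with respect to $S^q$. It vanishes because those with respect to $S$ do. The first claim now follows from \eqref{approx}. The second follows by applying the first to $h-\int h\,d\mu$.
\end{proof}

\appendix
\section{Some examples of slopes}

Slopes pass to quotients, so in the first two examples we may assume that $G$ is finitely generated and torsion-free.

\begin{ej}\label{composition}
If $g$ is any polynomial sequence and $\deg p\geq2$, then $g\circ p$ has the identity as a slope. Otherwise, as in the proof of Theorem \ref{sharp}, some homomorphism $\chi:\langle g\circ p\rangle\to\Z$ would send $g(p(n))g(p(0))^{-1}$ to $n$. Since $\chi$ is a linear function of the logarithm, $n$ would be a polynomial in $p(n)$, which is impossible. This proves Corollary \ref{free}.

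More generally, $\E_{n\in[N]}S^nh\prod_jT_j^{p_j(n)}f_j$ converges whenever the $T_j$ generate a nilpotent group, $S$ has zero entropy, and $S$ generates a nilpotent group with those $T_j$ for which $\deg p_j=1$.
\end{ej}

\begin{ej}
Let $g(n)=T_1^{p_1(n)}\cdots T_l^{p_l(n)}$ with $p_i(0)=0$. The coefficient of $n$ in $(n,\log g(n))$ is $(1,\sum_ip_i'(0)\log T_i)$, and it lies in the Lie algebra of the group generated by \eqref{graph}. So $g$ has a slope in the group generated by those $T_i$ whose exponent has a linear term.

For instance, let $T_1,\ldots,T_4$ generate a nilpotent group and let $S$ have zero entropy. Then
$$\frac1N\sum_{n=1}^NS^nh\cdot\big(T_1^nT_2^{n^2}\big)f_1\cdot\big(T_3^{n^2}T_4^{n^3}\big)f_2$$
converges as soon as $S$ and $T_1$ generate a nilpotent group.
\end{ej}

\end{document}
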